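\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Known}{Theorem}[section]
\newtheorem{Lem}[Known]{Lemma}
\newtheorem{Prop}[Known]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Known]{Definition}
\newtheorem{Eg}[Known]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Aperiodic continued logarithms of quadratic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Lagrange's theorem fails for Gosper's continued logarithms, as computations of Borwein, Calkin, Lindstrom and Mattingly had suggested: every real quadratic field contains numbers whose continued logarithm is not eventually periodic. This holds in base $2$ and in every other prime power base, and the examples are explicit.

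The proof compares the continued logarithm map with the Gauss map. The two maps have the same planar domain. The regular continued fraction of a quadratic irrational therefore tells us where continued logarithm orbits enter and leave its equivalence class, and we find orbits that leave and cannot come back.

We also give further results in base $2$. The continued logarithm of $\sqrt{14}$ is not eventually periodic, and a positive proportion of the long periodic regular continued fractions with partial quotients at most $A$, for any fixed $A\ge3$, have many complete quotients with this property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A question settled, and further results in the binary setting}
Fix an integer $b\ge 2$. For an irrational $y>1$ set
\begin{equation}\label{e:T}
k=\lfloor \log_b y\rfloor,\qquad c=\lfloor y/b^k\rfloor,\qquad T(y)=\frac{b^k}{y-c\,b^k}.
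\end{equation}
Then $T(y)>1$. Writing $(k_n,c_n)$ for the pair attached to $T^n(y)$, we obtain the \emph{continued logarithm} of $y$ in base $b$,
\[
y=c_0b^{k_0}+\cfrac{b^{k_0}}{c_1b^{k_1}+\cfrac{b^{k_1}}{c_2b^{k_2}+\dotsb}}\;.
\]
The pairs $(k_n,c_n)$ are its \emph{terms}. When $b=2$ every $c_n$ equals $1$, and this is the expansion of Gosper \cite{Gosper}. For general $b$ it is the `type III' expansion of Borwein, Hare and Lynch \cite{BHL}. We call $y$ \emph{aperiodic} if its sequence of terms is not eventually periodic. Two numbers have the \emph{same tail} if their $T$-orbits meet.

By Lagrange's theorem, the regular continued fraction of a quadratic irrational is eventually periodic. Borwein, Calkin, Lindstrom and Mattingly \cite{BCLM} studied the corresponding question for continued logarithms. Their computations indicate that many square roots are aperiodic in base $2$. To our knowledge this had not been proved for any quadratic irrational. We settle the question.

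\begin{Thm}\label{t:Main}
Let $b$ be a prime power. For every integer $m\ge1$, the quadratic irrational
\[
\xi_m=\frac{b^2m-1+\sqrt{b^4m^2+bm}}{2}
\]
is aperiodic in base $b$. Every real quadratic field contains an infinite set of these numbers, no two of which have the same tail. The aperiodic elements of each real quadratic field are dense in $(1,\infty)$.
\end{Thm}

In base $2$ the first example is $\xi_1=(3+3\sqrt2)/2$. In that base a second argument reaches square roots.

\begin{Thm}\label{t:Roots}
The numbers $\sqrt{14}$ and $4/\sqrt7$ are aperiodic in base $2$.

Furthermore, let $n=q$ or $n=2q$, where $q\equiv7\pmod 8$ is prime, and write $n=4^ku$ with $1<u<4$. Suppose that $u<16/9$ or $u>9/4$. Then the set
\begin{equation}\label{e:Zn}
Z_n=\Big\{\frac{1+\sqrt\Delta}{2}\;:\;1<\Delta<9,\ \ \Delta=4^jn^{\pm1}\text{ for some }j\in\Z\Big\}
\end{equation}
has three elements, and either one or all three of them are aperiodic in base $2$.
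\end{Thm}

The phenomenon is not confined to special families. We write $[\overline{a_0,\dots,a_{\ell-1}}]$ for the number greater than $1$ whose regular continued fraction is purely periodic with the indicated period.

\begin{Thm}\label{t:Many}
Fix an integer $A\ge3$. As $\ell\to\infty$, a proportion at least $1/6-o(1)$ of the words $(a_0,\dots,a_{\ell-1})\in\{1,\dots,A\}^\ell$ are such that at least $\sqrt\ell/\log\ell$ of the complete quotients of $[\overline{a_0,\dots,a_{\ell-1}}]$ are aperiodic in base $2$.
\end{Thm}

We do not treat bases with two distinct prime factors. Our criteria are sufficient conditions for aperiodicity; they do not decide the matter for every given quadratic irrational.

\subsection{Motivation}
Gosper \cite{Gosper} proposed continued logarithms as a form of continued fraction arithmetic that needs only shifts and subtractions. Their metric theory is well understood. After the change of variable $y\mapsto1/y$, the binary map is the one for which Chan \cite{Chan} found an explicit invariant density, and Arnoux and Schmidt \cite{AS} described its planar natural extension. Analogs of Khinchine's constant are computed in \cite{BCLM,BHL}.

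Rational inputs are also well understood. The algorithm terminates on them; Shallit \cite{Shallit} determined its worst case behavior, and Rotondo, Vall\'ee and Viola \cite{RVV} its average behavior.

Quadratic irrationals are the next case. Lagrange's theorem holds for large classes of algorithms whose branches lie in a discrete group, see \cite{PantiLagrange,LV}. When the branches lie in $\mathrm{GL}_2(\Z)$, the discriminant is constant along orbits, and this confines each orbit to a finite set. The branches of \eqref{e:T} have determinant $-b^k$, so the discriminant can both rise and fall. An orbit may reach a large discriminant and still close up later. Following an orbit for any finite time thus does not by itself show that it is aperiodic.

\subsection{Earlier work on aperiodicity}
The same difficulty arises for continued fractions with a fixed numerator $N\ge2$. Anselm and Weintraub \cite{AW} conjectured that the greedy such expansion of a quadratic irrational need not be periodic. Kraaikamp and Langeveld \cite{KL} found non-periodic quadratic irrationals for certain of the related $(N,\alpha)$-expansions, whose digits are all prime to $N$. For Schneider's $p$-adic continued fractions, de Weger \cite{deWeger} found non-periodic examples from a sign condition that persists along orbits.

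In both of these proofs, a restriction that holds at every step prevents a return. For continued logarithms every finite sequence of terms occurs, and we use counting arguments instead.

\subsection{Approach taken here}
A slow version $g$ of the map $T$ has the same planar domain as the Gauss map. It follows that $g$ \emph{permutes} the classical reduced quadratic irrationals. Planar extensions are a known route to such Galois-type statements, see \cite{PantiGalois}. Each $\mathrm{GL}_2(\Z)$-class contains finitely many reduced numbers, namely the complete quotients of one regular period. From that period we can read off every step by which any $g$-orbit of reduced numbers enters or leaves the class.

When $b$ is a power of a prime $p$, the classes are the vertices of a graph whose edges come from sublattices of index $p$. Away from its lowest level this graph is a forest. This structure is well known, and is the real quadratic analog of the `volcanoes' of Kohel \cite{Kohel}. A closed orbit crosses each edge of the forest equally often in the two directions, so an imbalance of crossings forces an infinite orbit. This gives Theorems~\ref{t:Main} and~\ref{t:Many}. The use of a net flow as an obstruction to periodicity is similar in spirit to McMullen's flux for interval exchanges \cite{McMullen}.

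For Theorem~\ref{t:Roots} we write $g$ as a product of two involutions. A closed orbit pairs up their fixed points, a principle that is standard for reversible maps \cite{DeVogelaere}. We then count fixed points, in the manner of Zagier's proof of the two squares theorem \cite{Zagier}.

\subsection{Outline}
Section~\ref{s:back} fixes notation, recalls the classical theory of reduced numbers, and describes the planar domain. Section~\ref{s:binary} proves Theorem~\ref{t:Roots}. Section~\ref{s:cross} explains how to count crossings using the regular period, and proves Theorem~\ref{t:Many}. Section~\ref{s:proof} proves Theorem~\ref{t:Main}. The last two sections do not depend on Section~\ref{s:binary}.

\section{Background}\label{s:back}

\subsection{The slow map}
On the irrational numbers greater than $1$ define
\[
g(y)=\begin{cases} y/b&\text{if } y>b,\\[2pt] 1/(y-\lfloor y\rfloor)&\text{if } y<b.\end{cases}
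\]
With $k$ as in \eqref{e:T} we have $T(y)=g^{k+1}(y)$. Hence the forward $T$-orbit of $y$ is finite exactly when its forward $g$-orbit is finite.

Convergence of continued logarithms is proved in \cite{BHL}. We include the short argument for the form of it that we need.

\begin{Lem}\label{l:terms}
If $y$ and $\tilde y$ have the same first $n+1$ terms, then $|\log y-\log\tilde y|\le2^{-n}\log2$. A number is aperiodic if and only if its forward $g$-orbit is infinite.
\end{Lem}

\begin{proof}
The inverse branch $z\mapsto b^k(c+1/z)$ of $T$ maps $(1,\infty)$ onto $(cb^k,(c+1)b^k)$. In logarithmic coordinates this interval has length at most $\log2$, and the derivative of the branch has absolute value $1/(cz+1)<1/2$. This gives the estimate. In particular a number is determined by its terms. So the terms of $y$ are eventually periodic if and only if $T^i(y)=T^j(y)$ for some $i<j$.
\end{proof}

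\subsection{Lattices, classes, discriminants}\label{ss:lattices}
Let $K\subset\mathbb R$ be a real quadratic field, with conjugation $x\mapsto x'$. A \emph{lattice} is a subgroup $L=\Z\omega+\Z\eta$ of $K$ of rank two. Its \emph{class} is $[L]=\{\lambda L:\lambda\in K^\times\}$. The class of an irrational $x\in K$ is $[x]=[\Z x+\Z]$. One has $[x]=[y]$ exactly when $x$ and $y$ are equivalent under the fractional linear action of $\mathrm{GL}_2(\Z)$.

The norm, restricted to $L$, is a rational multiple of a primitive integral quadratic form $f_L$, which is unique up to sign. Its discriminant $\disc L$ depends only on $[L]$. Suppose that $L=\Z x+\Z$, where $x$ is a root of the primitive integral polynomial $AX^2+BX+C$. Then
\begin{equation}\label{e:form}
f_L(ux+v)=\pm(Cu^2-Buv+Av^2),
\end{equation}
so $\disc L$ is the usual discriminant $\disc x=B^2-4AC$.

For a prime $p$, the number $x/p$ is a root of $p^2AX^2+pBX+C$, and the content of this polynomial divides $p^2$. Therefore
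\begin{equation}\label{e:discChange}
\disc(x/p)/\disc x\in\{p^{-2},1,p^2\}.
\end{equation}

\subsection{Reduced numbers and the regular period}\label{ss:regular}
A quadratic irrational $x$ is \emph{reduced} if $(x,x')$ lies in
\[
\Omega=(1,\infty)\times(-1,0).
\]
Let $\mathcal R$ be the set of reduced numbers. By Galois' theorem, these are the numbers with a purely periodic regular continued fraction.

Let $x=[\overline{a_0,\dots,a_{\ell-1}}]$, with $\ell$ the minimal period. Extend the $a_n$ periodically to all $n\in\Z$, and let $x_n=[\overline{a_n,\dots,a_{n+\ell-1}}]$ be the complete quotients. Define $\omega_n$, for $n\in\Z$, by
\begin{equation}\label{e:omega}
\omega_0=x,\qquad \omega_1=1,\qquad \omega_{n+2}=\omega_n-a_n\omega_{n+1}.
\end{equation}
Then $x_n=\omega_n/\omega_{n+1}$, and each pair $\omega_n,\omega_{n+1}$ is a basis of $L=\Z x+\Z$. The \emph{period matrix} is
\[
M=\begin{pmatrix}a_0&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_{\ell-1}&1\\1&0\end{pmatrix}.
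\]
With $\varepsilon=\omega_0/\omega_\ell$ we have $\omega_{n+\ell}=\varepsilon^{-1}\omega_n$ for all $n$, and hence
\begin{equation}\label{e:eigen}
M\begin{pmatrix}\omega_0\\ \omega_1\end{pmatrix}=\varepsilon\begin{pmatrix}\omega_0\\ \omega_1\end{pmatrix}.
\end{equation}
We use the following classical facts, for which see \cite{HalterKoch}.

\begin{Known}\label{t:classical}
With the notation above:
\begin{enumerate}
\item[(i)] the reduced numbers of class $[x]$ are exactly $x_0,\dots,x_{\ell-1}$;
\item[(ii)] $\lfloor-1/x_{n+1}'\rfloor=a_n$ for all $n$;
\item[(iii)] the $\lambda\in K^\times$ with $\lambda L=L$ are exactly the $\pm\varepsilon^j$, $j\in\Z$.
\end{enumerate}
\end{Known}

In particular, for a positive integer $r$,
\begin{equation}\label{e:digits}
x_n>r\iff a_n\ge r\iff x_{n+1}'>-1/r.
\end{equation}

\subsection{The planar domain}
The region $\Omega$ is the usual planar domain of the Gauss map $y\mapsto1/(y-\lfloor y\rfloor)$. It also serves for $g$; compare \cite{AS} for the binary case.

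\begin{Prop}\label{p:perm}
The map $g$ is a permutation of $\mathcal R$. A reduced number either lies on a finite $g$-cycle or is aperiodic.
\end{Prop}

\begin{proof}
Let each branch of $g$ act on both coordinates. The first branch maps $(b,\infty)\times(-1,0)$ bijectively onto $(1,\infty)\times(-1/b,0)$. For $1\le c\le b-1$, the branch $y\mapsto1/(y-c)$ maps $(c,c+1)\times(-1,0)$ bijectively onto $(1,\infty)\times(-1/c,-1/(c+1))$. Apart from lines on which a coordinate is rational, the domains partition $\Omega$, and so do the images.

The branches have rational coefficients, so they and their inverses commute with conjugation. Thus $g$ permutes $\mathcal R$. A point with a finite forward orbit under a permutation lies on a cycle, and Lemma~\ref{l:terms} gives the second statement.
\end{proof}

\section{Square roots in the setting of $b=2$}\label{s:binary}
In this section $b=2$. In \S~\ref{ss:involutions} we factor $g$ into two involutions, in \S~\ref{ss:fixed} we list their fixed points, and in \S~\ref{ss:roots} we prove Theorem~\ref{t:Roots}.

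\subsection{Two involutions}\label{ss:involutions}
The map $\rho(x)=-1/x'$ is an involution of $\mathcal R$. The map $\sigma=\rho\circ g$ is given by
\[
\sigma(x)=\begin{cases}-2/x'&\text{if }x>2,\\ 1-x'&\text{if }x<2.\end{cases}
\]
For reduced $x$ we have $-2/x'>2$ and $1<1-x'<2$. So $\sigma$ preserves each of the two cases, and it is also an involution. We have $g=\rho\sigma$ and $\sigma g\sigma=g^{-1}$.

\begin{Lem}\label{l:two}
Suppose that a finite $g$-cycle in $\mathcal R$ contains a fixed point of $\sigma$. Then the number of its points fixed by $\sigma$ and the number of its points fixed by $\rho$ add up to $2$.
\end{Lem}

\begin{proof}
Let $z=\sigma(z)$ have period $N$, and put $z_i=g^i(z)$ for $i\in\Z/N\Z$. Then $\sigma(z_i)=z_{-i}$. Since $\rho=g\sigma$, also $\rho(z_i)=z_{1-i}$. The congruences $2i\equiv0$ and $2i\equiv1$ modulo $N$ have one solution each if $N$ is odd. They have two solutions and none, respectively, if $N$ is even.
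\end{proof}

\subsection{The fixed points}\label{ss:fixed}
For a rational non-square $\Delta$ with $1<\Delta<9$, put $z_\Delta=(1+\sqrt\Delta)/2$. These are exactly the reduced numbers $x<2$ with $x+x'=1$, and each is fixed by $\sigma$.

\begin{Prop}\label{p:pairs}
Let $n=q$ or $n=2q$, where $q\equiv7\pmod8$ is prime, and define $Z_n$ by \eqref{e:Zn}. Every finite $g$-cycle that meets $Z_n$ contains exactly two elements of $Z_n$.
\end{Prop}

\begin{proof}
Let $S$ be the set of quadratic irrationals whose discriminant is $4^jn$ for some $j\in\Z$. By \eqref{e:discChange}, $S$ is stable under $\mathrm{GL}_2(\Z)$ and under multiplication and division by $2$. It contains $\sqrt n$. It therefore contains $Z_n$, and every $g$-cycle that meets $Z_n$. By Lemma~\ref{l:two}, it suffices to show that $\rho$ has no fixed point in $S\cap\mathcal R$, and that all fixed points of $\sigma$ in $S\cap\mathcal R$ belong to $Z_n$.

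Suppose that $x\in S\cap\mathcal R$ is fixed by $\rho$, or that it is fixed by $\sigma$ and exceeds $2$. Then $xx'=-t$ with $t\in\{1,2\}$. The primitive polynomial of $x$ has the form $AX^2+BX-tA$, with $A$ and $B$ coprime. Its discriminant $B^2+4tA^2$ is divisible by $q$. Since neither $-1$ nor $-2$ is a square modulo $q$, this forces $q$ to divide both $A$ and $B$, a contradiction.

Any other fixed point of $\sigma$ in $S\cap\mathcal R$ is some $z_\Delta$. Its primitive polynomial has the form $AX^2-AX+C$ with $A>0$, and
\[
A(A-4C)=4^jn,\qquad \Delta=4^jn/A^2.
\]
The first equation shows that the odd part of $A$ is $1$ or $q$. Since $n/q^2$ equals $1/n$ or $4/n$, the second shows that $z_\Delta\in Z_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Roots}}\label{ss:roots}
Write $n=4^ku$ with $1<u<4$. The values of $\Delta$ in \eqref{e:Zn} are $u$ and $4/u$, together with $4u$ if $u<9/4$, and $16/u$ if $u>16/9$. Under the hypothesis of the theorem there are three of them. By Proposition~\ref{p:pairs}, either none or two of the elements of $Z_n$ lie on finite cycles. By Proposition~\ref{p:perm}, the others are aperiodic. This proves the second statement.

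Moreover, if two of the three elements lie on one $g$-orbit, then the third is aperiodic. Otherwise its cycle would contain one of the other two, hence all three, contrary to Proposition~\ref{p:pairs}. We apply this twice. To pass to square roots, note that
\begin{equation}\label{e:root}
g^2(z_\Delta)=\frac1{\sqrt\Delta-1}=g(\sqrt\Delta)\qquad\text{when }1<\Delta<4.
\end{equation}

For $n=7$ the values of $\Delta$ are $7/4$, $7$ and $16/7$. Under $g$,
\[
z_7=\frac{1+\sqrt7}2\mapsto\frac{1+\sqrt7}3\mapsto2+\sqrt7\mapsto\frac{2+\sqrt7}2\mapsto\frac{2+\sqrt7}4=z_{7/4}.
\]
Hence $z_{16/7}$ is aperiodic, and by \eqref{e:root} so is $4/\sqrt7$.

For $n=14$ the values of $\Delta$ are $7/2$, $8/7$ and $32/7$. Put $s=32\sqrt{14}$, so that $s^2=14336$ and $119<s<120$. Let $y_i=(P_i+s)/Q_i$, with the following values.

\begin{center}\small
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|ccccccccccccccc}
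$i$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
$P_i$&112&112&16&94&106&18&95&93&28&84&46&48&80&44&56\\
$Q_i$&224&128&110&200&124&113&188&121&112&130&94&128&124&100&112\\
$k_i$&&4&0&2&3&0&2&2&0&1&0&0&1&0&0
\end{tabular}
\end{center}

\noindent
Each $y_i$ lies in $(1,2)$, and for $1\le i\le14$ the table satisfies
\[
P_i=Q_{i-1}-P_{i-1},\qquad Q_{i-1}Q_i=2^{k_i}(14336-P_i^2).
\]
These identities say that $1/(y_{i-1}-1)=2^{k_i}y_i$, so $y_i=g^{k_i+1}(y_{i-1})$. Now $y_0=z_{8/7}$ and $y_{14}=z_{32/7}$. Hence $z_{7/2}$ is aperiodic. By \eqref{e:root} so is $\sqrt{7/2}=g(\sqrt{14})$, and therefore so is $\sqrt{14}$. \qed

\section{From the regular period to the continued logarithm}\label{s:cross}
Fix a prime $p$ and a real quadratic field $K$.

\subsection{Sublattices of index $p$}
A lattice $L$ has $p+1$ sublattices of index $p$. Each has the form $\Z\omega+pL$, where $\omega$ is part of a basis of $L$.

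\begin{Def}
A sublattice $H\subset L$ of index $p$ is a \emph{child} of $L$ if $\disc H=p^2\disc L$.
\end{Def}

\begin{Lem}\label{l:child}
Let $\omega$ be part of a basis of $L$, and put $H=\Z\omega+pL$.
\begin{enumerate}
\item[(i)] $H$ is a child of $L$ if and only if $p\nmid f_L(\omega)$. In particular, every lattice has a child.
\item[(ii)] If $H$ is a child of $L$, then $pL$ is the unique sublattice of index $p$ in $H$ that is not a child of $H$.
\end{enumerate}
\end{Lem}

\begin{proof}
Complete $\omega$ to a basis $\omega,\eta$, and write $f_L(u\omega+v\eta)=Au^2+Buv+Cv^2$. In the basis $\omega,p\eta$ of $H$, the restriction of $f_L$ is $Au^2+pBuv+p^2Cv^2$. This form has discriminant $p^2\disc L$, and it is primitive exactly when $p\nmid A$. A nonzero binary quadratic form modulo $p$ vanishes on at most two of the $p+1$ lines of $L/pL$. This proves (i).

If $H$ is a child, then $f_H\equiv\pm Au^2\pmod p$. This vanishes only on the line spanned by $p\eta$. By (i), the only sublattice of index $p$ in $H$ that is not a child is $\Z p\eta+pH=pL$.
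\end{proof}

\subsection{Closed walks}
Call two classes \emph{adjacent} if they can be written as $[L]$ and $[H]$ with $H$ of index $p$ in $L$. The relation is symmetric, because $pL$ has index $p$ in $H$. The classes adjacent to $[L]$ are those of the sublattices of index $p$ in any one representative $L$. For irrational $y\in K$, the classes $[y]$ and $[y/p]=[\Z y+p\Z]$ are adjacent.

A \emph{closed walk} is a finite cyclic sequence of classes in which consecutive classes are equal or adjacent.

\begin{Lem}\label{l:bridge}
Let $H$ be a child of $L$. Every closed walk has as many steps from $[L]$ to $[H]$ as from $[H]$ to $[L]$.
\end{Lem}

\begin{proof}
The \emph{descendants} of $H$ are $H$ itself, its children, their children, and so on. Let $\mathcal D$ be the set of their classes. Each of these has discriminant greater than $\disc L$, so $[L]\notin\mathcal D$.

Let $J$ be a descendant. It is a child of a lattice $J_0$, where $J_0=L$ if $J=H$, and $J_0$ is a descendant otherwise. By Lemma~\ref{l:child}(ii), a class adjacent to $[J]$ is either the class of a child of $J$ or is $[J_0]$. Hence the only adjacent pair with one member in $\mathcal D$ and the other outside is $\{[H],[L]\}$. A closed walk enters $\mathcal D$ as often as it leaves.
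\end{proof}

\subsection{Entrances and exits}\label{ss:doors}
Let $x\in K$ be reduced, and use the notation of \S~\ref{ss:regular}. For $n\in\Z$ put
\[
L_n=\Z\omega_n+pL.
\]
Since $x_n/p=\omega_n/(p\omega_{n+1})$ and $px_{n+1}=p\omega_{n+1}/\omega_{n+2}$, we have
\begin{equation}\label{e:doors}
[x_n/p]=[L_n],\qquad [px_{n+1}]=[L_{n+2}].
\end{equation}
The next lemma lets us tell these classes apart.

\begin{Lem}\label{l:rigid}
Suppose that the period matrix satisfies $M\equiv I\pmod p$. Then $L_{n+\ell}=L_n$ for all $n$. If $H$ is a child of $L$ and $[L_n]=[H]$, then $L_n=H$.
\end{Lem}

\begin{proof}
By \eqref{e:eigen}, $\varepsilon$ acts as the identity on $L/pL$. It therefore preserves every sublattice of index $p$. This gives $L_{n+\ell}=\varepsilon^{-1}L_n=L_n$.

Suppose that $L_n=\lambda H$. Then $\disc L_n=\disc H$, so $L_n$ is a child of $L$ too. Multiplication by $\lambda$ preserves discriminants. It thus carries the unique sublattice of index $p$ in $H$ that is not a child to the corresponding sublattice of $L_n$. By Lemma~\ref{l:child}(ii), this says that $\lambda pL=pL$. Theorem~\ref{t:classical}(iii) gives $\lambda=\pm\varepsilon^j$, and so $\lambda H=H$.
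\end{proof}

\subsection{A crossing count when $b=2$}
Here and in \S~\ref{ss:random} we take $b=p=2$.

\begin{Prop}\label{p:flux}
Let $x=[\overline{a_0,\dots,a_{\ell-1}}]$ have minimal period $\ell$ and period matrix $M\equiv I\pmod2$. For a sublattice $H$ of index $2$ in $L$, put
\[
\varphi(H)=\#\{n: a_n\ge2,\ L_n=H\}-\#\{n: a_n\ge2,\ L_{n+2}=H\},
\]
where $0\le n<\ell$. If $H$ is a child of $L$, then at least $|\varphi(H)|$ of the numbers $x_0,\dots,x_{\ell-1}$ are aperiodic.
\end{Prop}

\begin{proof}
A step of $g$ either preserves the class or is a division by $2$. So the classes along a finite $g$-cycle form a closed walk, and a step between the distinct classes $[L]$ and $[H]$ must be a division.

We list such steps within $\mathcal R$, using Theorem~\ref{t:classical}(i), \eqref{e:digits}, \eqref{e:doors} and Lemma~\ref{l:rigid}. The steps from $[L]$ to $[H]$ are the $x_n\mapsto x_n/2$ with $a_n\ge2$ and $L_n=H$. The steps from $[H]$ to $[L]$ are the $2x_{n+1}\mapsto x_{n+1}$ with $a_n\ge2$ and $L_{n+2}=H$.

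By Lemma~\ref{l:bridge}, the finite cycles use equally many steps from the two lists. Hence at least $|\varphi(H)|$ steps of the longer list lie on no finite cycle. Different steps of one list involve different complete quotients, and by Proposition~\ref{p:perm} these complete quotients are aperiodic.
\end{proof}

\begin{Eg}
Let $x=[\overline{5,1,1}]=(5+\sqrt{37})/2$, a root of $X^2-5X-3$. Its period matrix is $\left(\begin{smallmatrix}11&6\\2&1\end{smallmatrix}\right)$. By \eqref{e:form}, $f_L(\omega_0)=\pm3$, so $L_0$ is a child. Since $a_0$ is odd, $L_2\ne L_0$ and $\varphi(L_0)=1$. The two lists above consist of the single step $x\mapsto x/2$ and of no step. Hence $x$ is aperiodic.

The hypothesis that $H$ be a child is needed. For $[\overline{3,1,1}]=(3+\sqrt{17})/2$ we again have $\varphi(L_0)=1$, but $f_L(\omega_0)=\pm2$. In this case the three complete quotients all lie on finite $g$-cycles.
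\end{Eg}

\subsection{Proof of Theorem~\ref{t:Many}}\label{ss:random}
Choose $a_0,\dots,a_{\ell-1}$ independently and uniformly from $\{1,\dots,A\}$. At most $\ell A^{\ell/2}$ words are proper powers. So $\ell$ is the minimal period with probability $1-o(1)$.

Modulo $2$, the product defining $M$ is a random walk on the group $\mathrm{GL}_2(\mathbb F_2)$ of order $6$. An even letter gives an element of order $2$, and an odd letter an element of order $3$. These two elements generate the group, and the walk can return to the identity in two steps and in three. Its distribution therefore tends to the uniform one. Thus $M\equiv I\pmod2$ with probability $1/6+o(1)$.

Call $n$ \emph{free} if $a_n\in\{1,3\}$. By the law of large numbers, with probability $1-o(1)$ there are at least $\ell/A^2$ values of $i$ such that $2i$ and $2i+1$ are both free.

Condition on the set of free positions and on all the other letters. This fixes every parity, and hence $M$ modulo $2$. Assume that $M\equiv I\pmod2$ and that there are at least $\ell/A^2$ free pairs as above. The free letters remain independent and uniform on $\{1,3\}$. Identify $L/2L$ with $\mathbb F_2^2$ by means of the basis $\omega_0,\omega_1$. By \eqref{e:omega}, each $L_n$ then corresponds to a line that is fixed by the conditioning.

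Let $H$ correspond to one of the three lines. Up to an additive constant, $\varphi(H)$ is the sum of
\[
\delta_n=\mathbf 1_{\{L_n=H\}}-\mathbf 1_{\{L_{n+2}=H\}}
\]
over those free $n$ with $a_n=3$. For free $n$ the letter $a_n$ is odd, so $L_n$, $L_{n+1}$, $L_{n+2}$ are distinct. Hence $\delta_n=\pm1$ unless $L_{n+1}=H$. Since $L_{2i+1}\ne L_{2i+2}$, each free pair $2i,2i+1$ contributes at least one nonzero $\delta_n$.

It follows that $\varphi(H)$ is a constant plus a binomial variable with $N\ge\ell/A^2$ fair trials. It takes any given value with probability at most $N^{-1/2}\le A/\sqrt\ell$. So the conditional probability that $|\varphi(H)|<\sqrt\ell/\log\ell$ for one of the three $H$ is at most
\[
3\Big(\frac{2\sqrt\ell}{\log\ell}+1\Big)\frac{A}{\sqrt\ell}=o(1).
\]
By Lemma~\ref{l:child}(i), at least one of the three sublattices is a child. Proposition~\ref{p:flux} completes the proof. \qed

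\section{Proof of the main theorem}\label{s:proof}
Let $b=p^e$, with $p$ prime and $e\ge1$.

\subsection{The regular period of $\xi_m$}
Put $a=b^2m-1$, so that $a\ge b$ and $p\nmid a$. Consider
\[
x=[\overline{a,1,1,b-1,1,1}].
\]
We use two features of this cyclic word. Only $a_0=a$ is at least $b$; in particular, the minimal period is $6$. And every letter greater than $1$ is followed by the letter $1$.

The period matrix is
\[
M=\begin{pmatrix}a&1\\1&0\end{pmatrix}\begin{pmatrix}4b&2b+1\\2b+1&b+1\end{pmatrix}
=\begin{pmatrix}4ab+2b+1&b\,r\\4b&2b+1\end{pmatrix},
\]
where $r=bm(2b+1)-1$. Thus $M\equiv I\pmod p$. As $x$ is a fixed point of $M$, it is a root of
\begin{equation}\label{e:poly}
4X^2-4aX-r.
\end{equation}
Since $a^2+r=b^4m^2+bm$, we have $x=\xi_m$.

The constant term of the primitive polynomial of $x$ divides $r$, which is prime to $p$. By \eqref{e:form} and Lemma~\ref{l:child}(i), the lattice $L_0$ of \S~\ref{ss:doors} is a child of $L$.

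\subsection{The orbit of $\xi_m$ does not close}
Suppose that $x$ lies on a finite $g$-cycle. In this cycle replace each step $y\mapsto y/b$ by the $e$ steps
\[
y\mapsto y/p\mapsto\dots\mapsto y/p^e.
\]
All the inserted numbers are reduced, because $y$ is reduced and $y>p^e$. The classes of the resulting sequence form a closed walk.

Since $x>b$, the walk contains the step $x\mapsto x/p$, which goes from $[L]$ to $[L_0]$. By Lemma~\ref{l:bridge}, it also contains a step from $[L_0]$ to $[L]$. That step changes the class, so it has the form $y/p^{i-1}\mapsto y/p^i$, where $y>b$ is reduced and $1\le i\le e$.

By Theorem~\ref{t:classical}(i), $y/p^i=x_{n+1}$ for some $0\le n<6$. Then $x_{n+1}>p^{e-i}$ and $x_{n+1}'>-p^{-i}$, and \eqref{e:digits} gives
\[
a_{n+1}\ge p^{e-i},\qquad a_n\ge p^i.
\]
As $a_n>1$, we have $a_{n+1}=1$, and so $i=e$. Then $a_n\ge b$, and so $n=0$. The step is therefore $px_1\mapsto x_1$.

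By \eqref{e:doors}, this means that $[L_2]=[L_0]$. Lemma~\ref{l:rigid} now gives $L_2=L_0$. Hence $a\omega_1=\omega_0-\omega_2$ lies in $L_0=\Z\omega_0+\Z p\omega_1$, which is impossible since $p\nmid a$. So $x$ lies on no finite cycle, and by Proposition~\ref{p:perm}, $\xi_m$ is aperiodic.

\subsection{Every real quadratic field}
Let $K=\Q(\sqrt d)$, with $d>1$ squarefree. The ring $\Z[\sqrt d]$ has a unit greater than $1$ of norm $1$, and infinitely many of its positive powers are congruent to $1$ modulo $2b^3$. Thus $X^2-dY^2=1$ has infinitely many solutions with $X=2b^3m+1$ and $m\ge1$. For each of them,
\[
4b^2(b^4m^2+bm)=X^2-1=dY^2,
\]
so $\xi_m\in K$.

By \eqref{e:discChange}, the part of the discriminant prime to $p$ is constant along $g$-orbits. The polynomial \eqref{e:poly} has discriminant $16\,bm(b^3m+1)$, and its content divides $4$. Hence $\disc\xi_m$ is divisible by $b^3m+1$, which is prime to $p$. This invariant therefore takes infinitely many values on the $\xi_m$ in $K$. Choosing one $\xi_m$ for each value gives infinitely many numbers with different tails.

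Finally, let $y>1$ be any irrational and let $\xi_m\in K$. Apply to $\xi_m$ the composition of the inverse branches of $T$ that belong to the first $n+1$ terms of $y$. The result lies in $K$, has the same tail as $\xi_m$, and shares its first $n+1$ terms with $y$. By Lemma~\ref{l:terms}, these aperiodic numbers tend to $y$ as $n\to\infty$. This completes the proof of Theorem~\ref{t:Main}. \qed

\end{document}
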